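# The Exact Sampling Law of Fisher Market Equilibrium and First-Price Pacing Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

Statistical theory for the linear Fisher market (LFM) and the first-price pacing equilibrium (FPPE) has relied on limit theorems with a fixed set of buyers and a twice differentiable objective. We show that these markets have an exact finite-sample law. Suppose that indivisible items arrive as a Poisson process, possibly nonstationary, and that fixed bids tie with probability zero. Then the equilibrium multipliers and bundles are distributed exactly as if each buyer faced its own independent copy of the item stream. Moreover, the probabilities that the paced buyers reach their budgets, evaluated at the observed equilibrium, are independent uniform variables. This holds for any number of buyers, any market size and any monotone buyer goals. The usual divisible equilibrium is within relative error $1/k$ of the indivisible one, where $k$ is the budget-to-value ratio.

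We derive exact out-of-sample guarantees, a Gaussian approximation with error $O(\log n/k)$ for $n$ buyers, and a bootstrap that is valid in finite samples. None of these needs a Hessian or strict complementarity.

## 1 Introduction

Advertising platforms manage budgets by scaling each advertiser's bids with a pacing multiplier. In first-price auctions the resulting steady state is the FPPE (Conitzer et al., 2022), a close relative of the LFM used in fair allocation (Eisenberg and Gale, 1959). A platform sees the equilibrium of one random batch of items. To draw conclusions from it, the platform needs to know how that equilibrium is distributed.

Liao, Gao and Kroer (2023) and Liao and Kroer (2023) gave the first limit theorems. Liao and Kroer (2024) characterized the limit without strict complementarity, showed that the standard bootstrap can fail, and designed replacements. These results assume i.i.d. items, a fixed number of buyers and a twice differentiable population objective. The last paper names three directions for further work: removing regularity conditions, handling the Hessian, and allowing nonstationary data.

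The obstacle is that all multipliers are fitted to the same items. An item gained by one buyer is lost by another, so every multiplier depends on the sampling noise of every buyer. The usual response is to linearize. We show that the dependence can be resolved exactly. The paper makes three contributions.

**We find the exact law of the equilibrium.** Giving each buyer an independent copy of the item stream does not change the joint law of multipliers and bundles (Theorem 1). Each copy can then be replaced by a single uniform variable (Theorem 2). For one buyer this is the classical probability integral transform. For many buyers, it says that multipliers fitted to one day overspend on the next according to independent fair coins, whatever the values (Corollary 1).

**We give a Gaussian approximation for markets with many buyers.** The divisible equilibrium is within relative error $O(\log n/k)$ of a market with independent Gaussian demand shocks (Theorem 3). The constant is absolute. The fluctuations being approximated are typically of order $k^{-1/2}$.

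**We construct a bootstrap with finite-sample guarantees.** We place each buyer's bootstrap bound inside the equilibrium conditions. Each buyer keeps its own error probability, however many buyers there are, and the result is a confidence box for the limit equilibrium (Theorem 4).

| | Liao and Kroer (2024) | This paper |
|---|---|---|
| Law of the equilibrium | asymptotic | exact for indivisible items, within $1/k$ for divisible items |
| Number of buyers | fixed | arbitrary |
| Population objective | $C^2$ near the optimum | once differentiable everywhere |
| Arrivals | fixed number, i.i.d. | Poisson, any time profile |
| Bootstrap | asymptotic, uses step sizes | finite-sample, no step sizes |

*Table 1. Comparison of settings and guarantees.*

**Notations.** Inequalities between vectors and the minimum $\wedge$ are coordinatewise. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. A *bundle* is a finite collection of items, and repeated items are treated as distinct. We enlarge the probability space when a coupling requires it. Related work is discussed in App A.

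## 2 Review of Fisher Market and FPPE

There are $n$ buyers and a standard Borel space $\Theta$ of items. Buyer $i$ has a budget $b_i>0$ and a measurable valuation $v_i:\Theta\to[0,\bar v]$. Items that nobody values are discarded. Budgets are totals for the period, each item has unit supply, and
$$k=\min_i b_i/\bar v .$$
With fixed buyers and budgets proportional to the market size, $k$ is proportional to the number of items.

For multipliers $\beta\in(0,1]^n$, buyer $i$ is a highest bidder on the *cell*
$$W_i(\beta)=\{\theta:\ \beta_iv_i(\theta)=\max_j\beta_jv_j(\theta)\}.$$
Buyer $i$ is *paced* if $\beta_i<1$.

### 2.1 Divisible Items

Let $\nu$ be a finite measure on $\Theta$. An *allocation at $\beta$* consists of functions $x_i\ge0$ with $\sum_ix_i=1$, where $x_i$ vanishes outside $W_i(\beta)$. Buyer $i$ pays $\beta_i\int v_ix_i\,d\nu$.

**Definition 1 (FPPE).** The FPPE for $\nu$ is the unique $\beta$ that admits an allocation in which each buyer pays at most its budget and each paced buyer pays exactly its budget (Conitzer et al., 2022; Gao and Kroer, 2023).

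We write $\beta^\gamma$ for the FPPE of a finite set $\gamma$ of observed items.

The LFM is obtained by dropping the cap $\beta_i\le1$ and requiring all budgets to be spent. Rescaling a buyer's values in an LFM changes only that buyer's multiplier. Also, LFM multipliers satisfy $\beta_i\sum_{\theta\in\gamma}v_i(\theta)\le\sum_jb_j$. Hence the LFM equilibrium equals $\beta^\gamma$ whenever every buyer values $\gamma$ at $\sum_jb_j$ or more.

In the sampling model of Sec 2.3, scale values so that each buyer's expected total value is at least $2\sum_jb_j$, and compute $k$ after scaling. By a Chernoff bound, the two equilibria then agree except with probability $ne^{-nk/4}$. We therefore state all results for FPPE.

### 2.2 Indivisible Items

The exact law concerns the version of the market in which items are not split. We allow objectives more general than spending.

A *goal* for buyer $i$ is a measurable function $g_i$ from bundles to $[0,\infty)$ that does not decrease when items are added. Buyer $i$ is *content* with a bundle $\xi$ at $\beta$ if
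$$\beta_i=1\quad\text{or}\quad\beta_i\,g_i(\xi)\ge b_i .$$
The *budget goal* is $g_i(\xi)=\sum_{\theta\in\xi}v_i(\theta)$. Under it, being content is the condition of no unnecessary pacing. A buyer with $g_i\equiv0$ acts as a reserve price.

**Definition 2 (Indivisible equilibrium).** A vector $\beta\in(0,1]^n$ is *sufficient* for $\gamma$ if $\gamma$ can be partitioned into bundles $\xi_i\subset W_i(\beta)$ with which all buyers are content. Such a partition is a *witness*. The indivisible equilibrium $\hat\beta=\hat\beta(\gamma)$ is the least sufficient vector.

**Lemma 1.** *The least sufficient vector exists for all goals and all finite $\gamma$. For budget goals,*
$$(1-1/k)\,\hat\beta\le\beta^\gamma\le\hat\beta .\tag{1}$$
Proof in App B.2.

The bound (1) is deterministic and does not involve $n$.

### 2.3 Sampling Assumptions

The observed items $\gamma$ form a Poisson process on $\Theta$ with finite intensity measure $\mu$, and $t=\mu(\Theta)$. An item's description may include its arrival time. The arrival rate and the value distribution may therefore change arbitrarily during the period. The *limit equilibrium* $\beta^*$ is the FPPE for $\mu$. Section 6 treats a fixed number of items.

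The following assumption is in force throughout.

**Assumption 1 (NT, no ties).** For every $\beta\in(0,1]^n$ and $i\ne j$, we have $\mu(W_i(\beta)\cap W_j(\beta))=0$.

NT says that $\beta\mapsto\int\max_i\beta_iv_i\,d\mu$ is differentiable on the positive orthant. It holds in any market once the values are multiplied by independent continuous noise, however small. It places no restriction on degenerate buyers, namely those who are unpaced and spend exactly their budget. It is global, so it neither implies nor follows from the local second-order condition in earlier work.

> **Research goal.** Determine the law of the observed equilibrium at every sample size, and use it for inference.

## 3 The Exact Law of FPPE

### 3.1 Decoupling the Buyers

Let $\gamma^1,\dots,\gamma^n$ be independent copies of $\gamma$. In the *decoupled market*, buyer $i$ bids against the same multipliers as before, but only on its private stream $\gamma^i$.

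Let $\tilde\beta$ be the least $\beta$ at which every buyer $i$ is content with $\gamma^i\cap W_i(\beta)$. Put $\tilde\xi_i=\gamma^i\cap W_i(\tilde\beta)$.

**Theorem 1 (Decoupling).** *For arbitrary goals, $\tilde\beta$ exists, the witness $\hat\xi$ for $\hat\beta$ is almost surely unique, and*
$$(\hat\beta,\hat\xi_1,\dots,\hat\xi_n)\overset{d}{=}(\tilde\beta,\tilde\xi_1,\dots,\tilde\xi_n).$$
Proof in App B.3.

At a fixed $\beta$ the bundles are independent, because the cells are disjoint up to null sets. The theorem concerns the fitted $\beta$, where this reasoning does not apply. As the multipliers vary, items in the real market pass from one buyer to another, and in the decoupled market they never do. Still, the two markets end in the same law. In particular, the union of the $n$ privately collected bundles is again a Poisson process with intensity $\mu$.

The proof shows that each equilibrium configuration of the real market is also one of the decoupled market, and has the same likelihood there.

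### 3.2 A Probability Integral Transform

For fixed $\beta$, let $S_i(\beta)=\beta_i\,g_i(\gamma\cap W_i(\beta))$, and define
$$G_i(\beta)=\mathbb P(S_i(\beta)\ge b_i),\qquad G_i^{>}(\beta)=\mathbb P(S_i(\beta)>b_i).$$
These are deterministic functions. For budget goals, they are tail probabilities of a single compound Poisson variable. For $u\in(0,1)^n$, let
$$T(u)=\text{the least }\beta\in(0,1]^n\text{ such that, for every }i,\ \ \beta_i=1\ \text{ or }\ G_i(\beta)\ge u_i .$$

**Theorem 2 (Exact law).** *Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. For arbitrary goals, $T$ is well defined and*
$$\hat\beta\overset{d}{=}T(U).$$
*In a coupling with $\hat\beta=T(U)$, every buyer satisfies*
$$G_i^{>}(\hat\beta)\le U_i,\qquad\text{and}\qquad G_i(\hat\beta)\ge U_i\ \text{ if }\hat\beta_i<1.\tag{2}$$
Proof in App B.4.

The two conditions in (2) are budget feasibility and no unnecessary pacing, with each buyer's spend replaced by an independent random quantile. A random market is thus a deterministic market driven by one number per buyer. By (1), the divisible equilibrium satisfies $(1-1/k)T(U)\le\beta^\gamma\le T(U)$.

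For budget goals, suppose that the distribution of $v_i$ under $\mu$ has no atom except possibly at zero. We call this the *atomless case*. Then $G_i^>=G_i$, and $G_i(\hat\beta)=U_i$ for every paced buyer.

**Example 1.** Theorems 1 and 2 do not use the bound $\bar v$. Let the values be i.i.d. across buyers with distribution function $\exp(-x^{-a})$, where $a\geq 1$. Buyer $i$ wins an item with probability $w_i=(\beta_i/\|\beta\|_a)^a$. The price is independent of the winner and is distributed as $\|\beta\|_a v_1$. Hence
$$G_i(\beta)=\mathbb P\big(Y(tw_i)\ge b_i/\|\beta\|_a\big),$$
where $Y$ is a unit-rate compound Poisson process with jumps distributed as $v_1$. For every $n$ and $t$, the buyers interact only through the scalar $\|\beta\|_a$.

### 3.3 Out-of-Sample Behavior

Suppose that the platform has observed $K$ independent periods, each with intensity $\mu$. Choose ranks $r_i\in\{1,\dots,K\}$. Let $g_i(\xi)$ be the $r_i$-th largest of the $K$ per-period values of $\xi$ to buyer $i$. A paced buyer must then reach its budget in at least $r_i$ periods. Compute $\hat\beta$ for these goals and run it on a fresh period.

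**Corollary 1 (Exact calibration).** *Let $O_i$ indicate that buyer $i$'s spend in the fresh period exceeds $b_i$. There are independent variables $\varepsilon_i\sim\mathrm{Bernoulli}(r_i/(K+1))$ with $O_i\le\varepsilon_i$ for all $i$. In the atomless case, $O_i=\varepsilon_i$ for every paced buyer.* Proof in App B.5.

With $K=1$ these are fair coins. With $K=19$ and $r_i=1$, each buyer overspends with probability at most 5%, even if a million coupled multipliers were fitted to those 19 periods.

The fitted allocation also does not overfit other outcomes. Let $f_i(\theta)$ be a bounded measurable outcome of giving $\theta$ to $i$, such as value or clicks. Its in-sample total and its expected total on fresh items are
$$Y=\sum_i\sum_{\theta\in\hat\xi_i}f_i(\theta),\qquad y=\sum_i\int_{W_i(\hat\beta)}f_i\,d\mu .$$

**Corollary 2 (No overfitting).** *For arbitrary goals,*
$$\mathbb E\exp\Big(Y-\sum_i\int_{W_i(\hat\beta)}(e^{f_i}-1)\,d\mu\Big)=1.\tag{3}$$
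*Hence $\mathbb EY=\mathbb Ey$. If $0\le f_i\le1$ and $L>0$, then $\mathbb P(|Y-y|\ge\sqrt{2tL}+L/3)\le2e^{-L}$.* Proof in App B.5.

These are the same statements that hold for multipliers fixed in advance.

## 4 Gaussian Approximation with Many Buyers

In this section all goals are budget goals. The mean and variance of buyer $i$'s spend at $\beta$ are
$$m_i(\beta)=\beta_i\int_{W_i(\beta)}v_i\,d\mu,\qquad\sigma_i^2(\beta)=\beta_i^2\int_{W_i(\beta)}v_i^2\,d\mu .$$
For $z\in\mathbb R^n$, call $\Gamma\in(0,1]^n$ a *$z$-equilibrium* if
$$m_i(\Gamma)+z_i\sigma_i(\Gamma)\le b_i\quad\text{for all }i,\quad\text{with equality when }\Gamma_i<1.$$
The $0$-equilibrium is $\beta^*$.

**Theorem 3 (Strong approximation).** *A $z$-equilibrium exists for every $z$. There are an absolute constant $C$ and a coupling of $\gamma$ with $Z\sim\mathcal N(0,I_n)$ in which the following hold almost surely.*

1. *For every $i$,*
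$$m_i(\hat\beta)+Z_i\sigma_i(\hat\beta)-b_i\le C\bar v(1+Z_i^2).$$
*If $i$ is paced, the same bound holds for the absolute value of the left side.*

2. *If $\epsilon:=C(1+\|Z\|_\infty^2)/k\le1$, then every $Z$-equilibrium $\Gamma$ satisfies*
$$\max_i\big|\log(\beta_i^\gamma/\Gamma_i)\big|\le\epsilon .$$

Proof in App B.6.

With probability at least $1-\delta$ we have $\|Z\|_\infty^2\le2\log(2n/\delta)$. The error in part 2 is then $O(\log(2n/\delta)/k)$, which is $o(k^{-1/2})$ as long as $\log(2n/\delta)=o(\sqrt k)$.

The order $1/k$ cannot be improved. With one buyer, unit values and $t=2b_1$, the variable $\log\beta^\gamma$ lies on a grid whose spacing is of order $1/k$, while $\log\Gamma$ spreads smoothly between the grid points.

Part 1 gives a bound for each buyer in which $n$ does not appear. Since $\sigma_i^2\le\bar vm_i$, for $L\ge1$ and an absolute constant $C'$,
$$\mathbb P\Big(\hat\beta_i<1,\ |m_i(\hat\beta)-b_i|>C'\big(\sqrt{b_i\bar vL}+\bar vL\big)\Big)\le2e^{-L}.\tag{4}$$

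## 5 Bootstrapping FPPE in Finite Samples

The standard bootstrap resamples items and then solves for an equilibrium. We reverse the order. Each buyer bootstraps the value of its own bundle, and we solve for an equilibrium in which that bootstrap bound is the buyer's goal.

Fix $\alpha\in(0,1/2)$. Let $E_0$ and $(E_\theta)$ be independent standard exponential weights. Taking quantiles over the weights, define
$$g_i^-(\xi)=\alpha\text{-quantile of }\sum_{\theta\in\xi}E_\theta v_i(\theta),$$
$$g_i^+(\xi)=(1-\alpha)\text{-quantile of }\ \bar vE_0+\sum_{\theta\in\xi}E_\theta v_i(\theta).$$
Both functions are nondecreasing in $\xi$, so they are goals. Let $\beta^{\rm lo}$ be the indivisible equilibrium for $g^+$, and $\beta^{\rm up}$ the one for $g^-$.

**Theorem 4 (Bootstrap equilibria).** *For every $n$ and every $\mu$ satisfying NT, the following hold.*

1. *Each of the sets*
$$\{i:\ m_i(\beta^{\rm lo})>b_i\}\qquad\text{and}\qquad\{i:\ \beta^{\rm up}_i<1,\ m_i(\beta^{\rm up})<b_i\}$$
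*is contained in a random set that includes each buyer independently with probability $\alpha$.*

2. *Each of the events $\beta^{\rm lo}\le\beta^*$ and $\beta^*\le\beta^{\rm up}$ has probability at least $(1-\alpha)^n$.*

3. *If $\eta:=(1+\sqrt{\log(1/\alpha)})/\sqrt k<1/4$, then $\beta^{\rm lo}\le\beta^{\rm up}\le\beta^{\rm lo}/(1-4\eta)$ for every sample.*

Proof in App B.7.

Part 1 needs no multiplicity correction. A platform that deploys $\beta^{\rm lo}$ keeps any given buyer's expected spend within budget with probability at least $1-\alpha$. This is the part that relies on the exact law.

Taking $\alpha=\delta/(2n)$ in parts 2 and 3 gives a confidence box for $\beta^*$ with coverage at least $1-\delta$ and relative width $O(\sqrt{\log(2n/\delta)/k})$. It yields intervals for every known monotone function of $\beta^*$, such as LFM utilities and Nash social welfare. Degenerate buyers and nonstationary arrivals are allowed, and no Hessian is estimated. The box is simultaneous, so it can be conservative for a single coordinate.

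The one-buyer ingredient is the validity of Gaffke's test, proved by Vlassis and Thomas (2026). Theorem 2 carries that validity through the equilibrium without loss.

## 6 A Fixed Number of Items

Let $\mu=ts$, where $s$ is a probability measure and $t$ is an integer. Conditioning on $|\gamma|=t$ gives $t$ i.i.d. items, the sampling scheme of Liao and Kroer (2024). Three results carry over.

- By Theorem 1, the law of $(\hat\beta,\hat\xi)$ is exactly that of $(\tilde\beta,\tilde\xi)$ conditioned on $\sum_i|\tilde\xi_i|=t$.
- The conditioning event has probability at least $1/(e\sqrt t)$. Tail bounds such as (4) therefore persist with an extra factor $e\sqrt t$.
- The identity $\mathbb EY=\mathbb Ey$ holds for every intensity $\lambda s$. Comparing power series in $\lambda$ gives
$$\mathbb E_tY=t\,\mathbb E_{t-1}\sum_i\int_{W_i(\hat\beta)}f_i\,ds,$$
where the subscript is the number of items.

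Independence across buyers, and the coupling in Theorem 3, are claimed only for Poisson arrivals.

## 7 Future Directions

For budget goals, the Eisenberg–Gale program approximates $\hat\beta$ to within (1). For general goals, including the bootstrap goals, $\hat\beta$ can be found by a finite search over partitions, but we have no polynomial-time algorithm. It would also be useful to prove an analogue of Theorem 3 for a fixed number of items. Finally, our proofs use that each item has one winner and that a buyer's progress is monotone in its own bundle. Multi-slot and second-price auctions will need further ideas.

## A Related Work

**Inference and learning in markets.** The closest work is that of Liao, Gao and Kroer, discussed in the introduction. Devanur and Hayes (2009), Agrawal et al. (2014) and Hsu et al. (2016) bound the out-of-sample error of learned prices by uniform convergence. Their bounds grow with the number of prices, whereas (4) does not. Balseiro et al. (2023) study pacing from one nonstationary sample for a single advertiser.

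**Exact laws for data-dependent regions.** Distribution-free laws are classical for order statistics and sequentially cut blocks (Wilks, 1941; Tukey, 1947). They are also known for the violation probability of a sampled convex program (Campi and Garatti, 2008) and for Poisson stopping sets (Møller and Zuyev, 1996). Independent exponential increments arise in the exponential assignment problem (Nair et al., 2005).

Our likelihood calculation uses the Mecke formula in the manner of the theory of Poisson hulls (Last and Molchanov, 2022, 2026). The mean identity in Corollary 2 is of the type introduced by Efron (1965). What we add is the joint law of $n$ regions that are determined simultaneously by an equilibrium, with arbitrary monotone goals. The key steps are Claim 1 and Lemma 4.

**Other ingredients.** The lattice arguments follow Demange and Gale (1985) and Conitzer et al. (2022). The rounding in Lemma 1 is the forest rounding of Lenstra et al. (1990). See Barman and Krishnamurthy (2019) for related rounding in Fisher markets. Lemma 5 is a quantile inequality in the style of Komlós et al. (1975), surveyed by Mason and Zhou (2012). The bootstrap goals are Poisson forms of the bounds of Rubin (1981) and Gaffke (2005), and are related to the gamma intervals of Fay and Feuer (1997).

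## B Proofs

All least points below are minima over compact sections of Borel sets, and so are measurable.

### B.1 Order Properties

Write $\beta\preceq_i\beta'$ if $\beta'_i/\beta_i\ge1$ and $\beta'_i/\beta_i\ge\beta'_j/\beta_j$ for all $j$. In that case $W_i(\beta)\subset W_i(\beta')$, and a bundle that contents $i$ at $\beta$ also contents $i$ at $\beta'$. Two cases recur:

- **(F1)** If $\beta_i\le\beta'_i$, then $\beta\preceq_i\beta\wedge\beta'$.
- **(F2)** If $c\ge1$ and $c\beta_i\le1$, then $\beta\preceq_i(c\beta)\wedge\mathbf 1$.

To prove that a vector is sufficient, it is enough to find *disjoint* bundles inside the cells that content all buyers. Leftover items can be given to any highest bidder.

**Lemma 2 (Comparison).** *Let $\nu$ be a finite measure. Suppose that under an allocation at $\beta$ every buyer pays at most its budget. Suppose that under an allocation at $\beta'$ every paced buyer pays at least its budget. Then $\beta\le\beta'$.*

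*Proof.* Suppose that $I=\{i:\beta'_i<\beta_i\}$ is nonempty. Its members are paced at $\beta'$. If $i\in I$, $\theta\in W_i(\beta')$ and $j\notin I$, then at $\theta$,
$$\beta_iv_i>\beta'_iv_i\ge\beta'_jv_j\ge\beta_jv_j .$$
So any item bought in part by $I$ at $\beta'$ is bought entirely by $I$ at $\beta$, at a strictly higher price. The group pays at least $\sum_{i\in I}b_i>0$ at $\beta'$. It therefore pays strictly more than this at $\beta$, a contradiction. ∎

Call $A\subset(0,1]^n$ an *$i$-set* if it has these four properties:

- it is relatively closed;
- it contains $\{\beta:\beta_i=1\}$;
- it is upward closed for $\preceq_i$;
- $\inf_{\beta\in A}\beta_i>0$.

**Lemma 3.** *If $A_i$ is an $i$-set for each $i$, then $\bigcap_iA_i$ has a least point $\ell(A_1,\dots,A_n)$.*

*Proof.* The intersection contains $\mathbf 1$, is compact, and is closed under $\wedge$ by (F1). A minimizer of $\sum_i\beta_i$ over it is therefore its least point. ∎

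### B.2 Proof of Lemma 1

*Existence.* The vector $\mathbf 1$ is sufficient. Every sufficient vector satisfies $\beta_i\ge\min\{1,b_i/g_i(\gamma)\}>0$. There are finitely many partitions, each witnessing a closed set of vectors, so the sufficient set is compact. It remains to show that it is closed under $\wedge$.

Let $\beta,\beta'$ have witnesses $\xi,\xi'$. Give $\xi_i$ to each $i$ with $\beta_i\le\beta'_i$, and give $\xi'_j$ to each $j$ with $\beta'_j<\beta_j$. By (F1), these bundles lie in the cells at $\beta\wedge\beta'$ and content their owners. An item in both $\xi_i$ and $\xi'_j$ would give
$$\beta_iv_i\ge\beta_jv_j>\beta'_jv_j\ge\beta'_iv_i\ge\beta_iv_i,$$
which is impossible. So the bundles are disjoint, and $\beta\wedge\beta'$ is sufficient.

*The bound (1).* Lemma 2 gives $\beta^\gamma\le\hat\beta$. For the other inequality we may assume $k>1$.

Consider the bipartite graph of positive payments from buyers to items at $\beta^\gamma$. Shifting money around a cycle preserves all prices and all buyers' totals, so we may assume that the graph is a forest. Root each tree at a buyer, and give each item to its parent. A buyer loses at most its share of one item. Each paced buyer therefore still spends at least $b_i-\bar v\ge(1-1/k)b_i$.

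By (F2), the vector $(\beta^\gamma/(1-1/k))\wedge\mathbf 1$ is sufficient. Hence it is at least $\hat\beta$. ∎

### B.3 Proof of Theorem 1

Define
$$\tilde A_i=\{\beta:\ i\text{ is content with }\gamma^i\cap W_i(\beta)\text{ at }\beta\}.$$
This set is closed. Indeed, along any convergent sequence the bundle is constant on a subsequence, and that bundle lies in the limiting cell. The other properties of an $i$-set are immediate. So $\tilde\beta=\ell(\tilde A_1,\dots,\tilde A_n)$ exists.

For a tuple of bundles $\xi=(\xi_1,\dots,\xi_n)$, let $\beta(\xi)$ be the indivisible equilibrium of their disjoint union. Call $\xi$ *valid* if it is a witness for $\beta(\xi)$.

**Claim 1.** *If $\xi$ is valid and $\gamma^i\cap W_i(\beta(\xi))=\xi_i$ for all $i$, then $\tilde\beta=\beta(\xi)$ and $\tilde\xi=\xi$.*

*Proof.* Write $\beta=\beta(\xi)$. Then $\beta\in\bigcap_i\tilde A_i$, so $\tilde\beta\le\beta$. Suppose that $\lambda=\min_i\tilde\beta_i/\beta_i<1$, and let $I$ be the set of minimizers. Let $\lambda'=\min_{j\notin I}\tilde\beta_j/\beta_j$, with $\lambda'=1$ if $I$ contains all buyers. Then $\lambda<\lambda'\le1$. Put
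$$\beta'=\beta\wedge(\tilde\beta/\lambda').$$
This vector equals $\beta$ outside $I$ and is strictly smaller on $I$.

For $j\notin I$ we have $\beta\preceq_j\beta'$. So $\xi_j$ lies in $W_j(\beta')$ and contents $j$ at $\beta'$.

For $i\in I$ we have both $\tilde\beta\preceq_i\beta$ and $\tilde\beta\preceq_i\beta'$. The first relation gives $\tilde\xi_i\subset\gamma^i\cap W_i(\beta)=\xi_i$. The second shows that $\tilde\xi_i$ lies in $W_i(\beta')$ and contents $i$ at $\beta'$.

These bundles are subsets of distinct $\xi_i$, so they are disjoint. Thus $\beta'$ is sufficient for the union of the $\xi_i$, which contradicts the minimality of $\beta$. ∎

We now compare likelihoods. Let $\Lambda=\sum_{r\ge0}\mu^{\otimes r}/r!$, viewed as a measure on bundles, so that $\gamma$ has law $e^{-t}\Lambda$. By the multinomial theorem, for measurable $h\ge0$,
$$\int\sum_{(\zeta_1,\dots,\zeta_d)}h(\zeta_1,\dots,\zeta_d)\,\Lambda(d\gamma)=\int h\,d\Lambda^{\otimes d},\tag{5}$$
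where the sum is over ordered partitions of $\gamma$ into $d$ possibly empty bundles.

*Step 1: the real market.* Equation (5) with $d=n$ gives
$$\mathbb E\sum_{\xi\text{ witness for }\hat\beta(\gamma)}h(\xi)=e^{-t}\int_{\rm valid}h\,d\Lambda^{\otimes n}.\tag{6}$$

*Step 2: the decoupled market.* Call a tuple of sub-bundles $\xi_i\subset\gamma^i$ a *match* if it is valid and, for each $i$, no item of $\gamma^i\setminus\xi_i$ lies in $W_i(\beta(\xi))$. Apply (5) with $d=2$ to each $\gamma^i$. A Poisson process avoids a set $W$ with probability $e^{-\mu(W)}$, so
$$\mathbb E\sum_{\xi\text{ match}}h(\xi)=\int_{\rm valid}h(\xi)\prod_ie^{-\mu(W_i(\beta(\xi)))}\,\Lambda^{\otimes n}(d\xi).\tag{7}$$
The cells cover $\Theta$, and by NT their overlaps are null. So the product equals $e^{-t}$, and (6) and (7) are equal.

*Step 3: conclusion.* The real market always has at least one witness. By Claim 1, the decoupled market has at most one match. Taking $h=1$ shows that both counts equal one almost surely.

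By Claim 1 again, the match is $\tilde\xi$, and $\tilde\beta=\beta(\tilde\xi)$. The equality of (6) and (7) now says that $\hat\xi$ and $\tilde\xi$ have the same law. Since $\hat\beta=\beta(\hat\xi)$, the theorem follows. ∎

### B.4 Proof of Theorem 2

**Lemma 4 (Replacement).** *Let $A_1,\dots,A_n$ be independent, with $A_i$ a random $i$-set. Then the law of $\ell(A_1,\dots,A_n)$ depends only on the functions $\beta\mapsto\mathbb P(\beta\in A_i)$.*

*Proof.* It is enough to replace one set at a time. Fix $i$ and condition on all $A_j$ with $j\ne i$. For $s\in(0,1]$, let $\pi(s)$ be the least point of
$$\{\beta:\beta_i=s\}\cap\bigcap_{j\ne i}A_j .$$
This set is compact and closed under $\wedge$. It contains the vector whose other coordinates all equal one. So $\pi(s)$ exists.

Let $s\le s'$. Lowering the $i$-th coordinate of $\pi(s')$ to $s$ keeps it in every $A_j$ with $j\ne i$. By (F2), the vector $((s'/s)\pi(s))\wedge\mathbf 1$ also lies in all those sets, and its $i$-th coordinate is $s'$. Therefore
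$$\pi(s)\le\pi(s')\le(s'/s)\,\pi(s).$$
So $\pi$ is continuous, and $\pi(s)\preceq_i\pi(s')$.

Write $\ell=\ell(A_1,\dots,A_n)$. The vector $\pi(\ell_i)$ is at most $\ell$ and has the same $i$-th coordinate. Hence $\ell\preceq_i\pi(\ell_i)$, and so $\pi(\ell_i)\in A_i$. By the minimality of $\ell$,
$$\ell=\pi(\ell_i).$$
Furthermore,
$$\ell_i\le s\iff\pi(s)\in A_i .$$
For the forward implication, use $\ell=\pi(\ell_i)\preceq_i\pi(s)$. For the reverse, $\pi(s)$ lies in all $n$ sets, so $\ell\le\pi(s)$.

The path $\pi$ is determined by the other sets. Thus the conditional distribution function of $\ell_i$ at $s$ is $\mathbb P(\beta\in A_i)$ evaluated at $\beta=\pi(s)$. This determines the conditional law of $\ell=\pi(\ell_i)$. ∎

For $u\in(0,1)$, put
$$A_i(u)=\{\beta:\ \mathbb P(\beta\in\tilde A_i)\ge u\}=\{\beta:\ \beta_i=1\text{ or }G_i(\beta)\ge u\}.$$
This set is closed by the reverse Fatou lemma, and it inherits upward closure from $\tilde A_i$. Its $i$-th coordinate is bounded away from zero, because $G_i(\beta)\le\mathbb P(\beta_ig_i(\gamma)\ge b_i)\to0$ as $\beta_i\to0$. So it is an $i$-set, and $T(u)$ exists by Lemma 3.

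For every $\beta$ we have $\mathbb P(\beta\in A_i(U_i))=\mathbb P(\beta\in\tilde A_i)$. Lemma 4 and Theorem 1 give
$$T(U)\overset d=\tilde\beta\overset d=\hat\beta .$$
We may therefore realize $U$ so that $\hat\beta=T(U)$.

The second inequality in (2) is part of the definition of $T$. For the first, fix $u$, let $\beta=T(u)$, and suppose that $G_i^>(\beta)>u_i$. By NT, almost surely no item of $\gamma$ is tied at $\beta$. So on the event $S_i(\beta)>b_i$, this inequality survives every small enough decrease of $\beta_i$.

By Fatou's lemma, some $\beta'$ obtained by slightly decreasing $\beta_i$ has $G_i(\beta')>u_i$. It also lies in every other $A_j(u_j)$. This contradicts the minimality of $\beta$. ∎

### B.5 Proofs of the Corollaries

*Corollary 1.* The $K$ periods form one Poisson process on $\Theta\times\{1,\dots,K\}$, and it satisfies NT. Let $q_i(\beta)$ be the probability that buyer $i$'s spend in one period exceeds $b_i$. Then
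$$G_i^>(\beta)=\mathbb P\big(\mathrm{Bin}(K,q_i(\beta))\ge r_i\big)=F_i(q_i(\beta)),$$
where $F_i$ is the $\mathrm{Beta}(r_i,K+1-r_i)$ distribution function. By (2),
$$q_i(\hat\beta)\le B_i:=F_i^{-1}(U_i).$$
In the atomless case $G_i=G_i^>$, so equality holds for paced buyers.

Given $U$, the cells at $\hat\beta$ are fixed and overlap only in null sets. The $O_i$ are therefore conditionally independent, with means $q_i(\hat\beta)$. Using independent extra randomness, increase each $O_i$ to an indicator $\varepsilon_i$ with conditional mean $B_i$. The $B_i$ are independent with means $r_i/(K+1)$, so the $\varepsilon_i$ have the stated law. ∎

*Corollary 2.* By (6) and NT, the left side of (3) equals
$$\int_{\rm valid}\prod_i\Big[\prod_{\theta\in\xi_i}e^{f_i(\theta)}\Big]\exp\Big(-\int_{W_i(\beta(\xi))}e^{f_i}\,d\mu\Big)\,\Lambda^{\otimes n}(d\xi).$$
By the calculation in (7), this is the expected number of matches when $\gamma^i$ has intensity $e^{f_i}\mu$. That law is equivalent to the original one, because the $f_i$ are bounded. So there is still exactly one match almost surely, which proves (3).

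Replace $f_i$ by $hf_i$ and differentiate at $h=0$ to get $\mathbb EY=\mathbb Ey$. This is justified because $|\gamma|$ has all exponential moments. If $0\le f_i\le1$, then (3) gives
$$\mathbb Ee^{h(Y-y)}\le\exp\big(t(e^{|h|}-1-|h|)\big).$$
The stated tail bound is the Bernstein inequality for this moment bound (Boucheron et al., 2013, Chapter 2). ∎

### B.6 Proof of Theorem 3

We use the following result (Saulis and Statulevičius, 1991, Lemma 2.3 and Corollary 2.1). There are absolute constants $c_0,C_0>0$ with this property. Suppose that $X$ has mean zero, variance one, and cumulants $|\kappa_r|\le r!/\Delta^{r-2}$ for $r\ge3$, where $\Delta\ge C_0$. Then
$$\sup_y|\mathbb P(X<y)-\Phi(y)|\le\frac{C_0}\Delta,\qquad\Big|\log\frac{\mathbb P(X\ge y)}{\bar\Phi(y)}\Big|\le\frac{C_0(1+y^3)}\Delta\quad\text{for }0\le y\le c_0\Delta.\tag{8}$$

**Lemma 5.** *There is an absolute constant $C_*\ge1$ with the following property. Let $S$ be compound Poisson with jumps in $[0,\bar v]$, mean $m$ and variance $\sigma^2$. For every real $z$, with $D=C_*\bar v(1+z^2)$,*
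$$\mathbb P(S\ge m+\sigma z+D)<\bar\Phi(z)<\mathbb P(S>m+\sigma z-D).$$

*Proof.* Scale so that $\bar v=1$. The case $\sigma=0$ is trivial. It suffices to prove $\mathbb P(X\ge\sigma z+D)<\bar\Phi(z)$ for both $X=\pm(S-m)$ and all $z$. Let $c_1>0$ be a small absolute constant.

*Case 1: $1+|z|<c_1\sigma$.* The cumulants of $X/\sigma$ satisfy $|\kappa_r|\le\sigma^{2-r}$, so (8) applies with $\Delta=\sigma$. Let $F(y)=\mathbb P(X<\sigma y)$ and $R=\log(\Phi/\bar\Phi)$. Applying (8) to both signs gives an absolute $C_1$ such that, when $c_1$ is small enough,
$$\Big|\log\frac{F(y)}{1-F(y)}-R(y)\Big|\le\frac{C_1(1+|y|^3)}\sigma\qquad\text{for }|y|\le2c_1\sigma .$$
Also,
$$R'(y)\ge\frac{\Phi'(y)}{\bar\Phi(|y|)}\ge\max\{\sqrt{2/\pi},|y|\}\ge\frac{1+|y|}3 .$$

Take $a=43C_1$, and require $c_1\le1/(2a)$. Put $y=z+a(1+z^2)/\sigma$. Then $y-z\le(1+|z|)/2$. It follows that $|y|\le2c_1\sigma$, that $1+|y|^3\le7(1+z^2)(1+|z|)$, and that $R'\ge(1+|z|)/6$ on $[z,y]$. Hence
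$$R(y)-R(z)\ge\frac{a(1+z^2)(1+|z|)}{6\sigma}>\frac{C_1(1+|y|^3)}\sigma .$$
So $F(y)>\Phi(z)$, which is the required bound for any $C_*\ge a$.

*Case 2: $\sigma\le(1+|z|)/c_1$.* Bernstein's inequality with $L=2+z^2$ gives
$$\mathbb P\big(X\ge\sigma\sqrt{2L}+L/3\big)\le e^{-L}<\Phi'(|z|+1)\le\bar\Phi(z).$$
In this case $\sigma\sqrt{2L}+L/3-\sigma z$ is at most an absolute constant times $1+z^2$. ∎

*Existence of $z$-equilibria.* By NT and dominated convergence, $m_i$ and $\sigma_i$ are continuous. Choose $\delta\in(0,1)$ so small that $m_i+z_i\sigma_i<b_i$ whenever $\beta_i=\delta$. Consider the map that sends $\beta$ to the projection onto $[\delta,1]^n$ of
$$\big(\beta_i+b_i-m_i(\beta)-z_i\sigma_i(\beta)\big)_i .$$
It has a fixed point by Brouwer's theorem. No coordinate of a fixed point equals $\delta$, so the fixed point is a $z$-equilibrium.

*Part 1.* Use the coupling of Theorem 2, and define $Z_i$ by $\bar\Phi(Z_i)=U_i$. Let $D_i=C_*\bar v(1+Z_i^2)$. Fix a realization. The probabilities below refer to a fresh sample.

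By (2), $\mathbb P(S_i(\hat\beta)>b_i)\le\bar\Phi(Z_i)$. Lemma 5 then forces
$$b_i\ge m_i(\hat\beta)+Z_i\sigma_i(\hat\beta)-D_i .$$
For a paced buyer, $\mathbb P(S_i(\hat\beta)\ge b_i)\ge\bar\Phi(Z_i)$. This forces
$$b_i\le m_i(\hat\beta)+Z_i\sigma_i(\hat\beta)+D_i .$$

*Part 2.* Take $C=3C_*$ and $\epsilon_0=\epsilon/3\le1/3$. Then $D_i\le\epsilon_0b_i$ for every $i$. Let $\Gamma$ be a $Z$-equilibrium.

If $\Gamma_i<1$, Lemma 5 gives $\mathbb P(S_i(\Gamma)>(1-\epsilon_0)b_i)>U_i$. By (F2), the vector $(\Gamma/(1-\epsilon_0))\wedge\mathbf 1$ lies in every $A_i(U_i)$. Hence $\hat\beta\le\Gamma/(1-\epsilon_0)$.

For the reverse bound, let $i$ attain $\lambda=\min_j\hat\beta_j/\Gamma_j$, and suppose that $\lambda\le1/(1+\epsilon_0)$. Then $\hat\beta_i<1$ and $W_i(\hat\beta)\subset W_i(\Gamma)$, so $S_i(\hat\beta)\le\lambda S_i(\Gamma)$. Therefore
$$U_i\le G_i(\hat\beta)\le\mathbb P\big(S_i(\Gamma)\ge(1+\epsilon_0)b_i\big)<U_i .$$
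The last step uses Lemma 5 and $m_i(\Gamma)+Z_i\sigma_i(\Gamma)\le b_i$. This is a contradiction.

We have shown that $\Gamma/(1+\epsilon_0)\le\hat\beta\le\Gamma/(1-\epsilon_0)$. Combining this with (1) and $1/k\le\epsilon_0$ gives $|\log(\beta_i^\gamma/\Gamma_i)|\le3\epsilon_0=\epsilon$. ∎

### B.7 Proof of Theorem 4

We use Theorem 1 of Vlassis and Thomas (2026). Let $X_1,\dots,X_M$ be independent and nonnegative, with means at most one. Let $E_0,\dots,E_M$ be independent standard exponentials, independent of the $X_j$. Then
$$p=\mathbb P_E\Big(\sum_{j=1}^ME_jX_j\le\sum_{j=0}^ME_j\Big)$$
is a valid $p$-value, meaning that $\mathbb P(p\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

**Lemma 6.** *Fix a measurable set $W$. Let $\xi=\gamma\cap W$ and $w=\int_Wv_i\,d\mu$. Then*
$$\mathbb P(g_i^-(\xi)>w)\le\alpha\qquad\text{and}\qquad\mathbb P(g_i^+(\xi)<w)\le\alpha .$$

*Proof.* The case $w=0$ is trivial. For $M>\mu(W)$, run $M$ independent trials. Each trial draws an item from the normalized restriction of $\mu$ to $W$ with probability $\mu(W)/M$, and otherwise draws nothing. Let $X_j$ be buyer $i$'s value for the draw, with $X_j=0$ if nothing is drawn. Then $\mathbb EX_j=w/M$.

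Put $\bar E=M^{-1}\sum_{j=0}^ME_j$. Apply the cited theorem to $MX_j/w$, and then to $(\bar v-X_j)/(\bar v-w/M)$. This shows that
$$\mathbb P_E\Big(\sum_jE_jX_j\le w\bar E\Big)\qquad\text{and}\qquad\mathbb P_E\Big(\bar vE_0+\sum_jE_jX_j\ge w\bar E\Big)$$
are valid $p$-values.

As $M\to\infty$, the bundle of drawn items converges to $\xi$ in total variation. For each fixed bundle, the two $p$-values converge to the same expressions with $\bar E$ replaced by $1$. This is because $\bar E\to1$ in probability and neither weighted sum has an atom at $w$.

By Fatou's lemma, each limit is below $\alpha$ with probability at most $\alpha$. The event $g_i^-(\xi)>w$ makes the first limit smaller than $\alpha$. The event $g_i^+(\xi)<w$ does the same for the second. ∎

*Part 1.* Use the goals $g^+$. For any fixed $\beta$ with $m_i(\beta)>b_i$, Lemma 6 gives $G_i^>(\beta)\ge1-\alpha$. By (2), therefore, $m_i(\beta^{\rm lo})>b_i$ implies $U_i\ge1-\alpha$.

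Now use the goals $g^-$, with their own uniform vector $U'$. For any fixed $\beta$ with $m_i(\beta)<b_i$, Lemma 6 gives $G_i(\beta)\le\alpha$. By (2), any buyer with $\beta_i^{\rm up}<1$ and $m_i(\beta^{\rm up})<b_i$ has $U'_i\le\alpha$.

*Part 2.* Each set in part 1 is empty with probability at least $(1-\alpha)^n$. If the first is empty, Lemma 2 with $\nu=\mu$ gives $\beta^{\rm lo}\le\beta^*$. If the second is empty, it gives $\beta^*\le\beta^{\rm up}$.

*Part 3.* Since $g^-\le g^+$, we have $\beta^{\rm lo}\le\beta^{\rm up}$. Let $L=\log(1/\alpha)$ and $V=\sum_{\theta\in\xi}v_i(\theta)$. A weighted sum of exponentials has a sub-Gaussian lower tail and a sub-gamma upper tail (Boucheron et al., 2013, Section 2.4). These tail bounds give
$$g_i^-(\xi)\ge V-\sqrt{2\bar vVL},$$
$$g_i^+(\xi)\le(V+\bar v)+\sqrt{2\bar v(V+\bar v)L}+\bar vL\le\big(\sqrt V+\sqrt{\bar v}\,(1+\sqrt L)\big)^2 .$$

Suppose that $\beta_i\le1$ and $\beta_ig_i^+(\xi)\ge b_i$. The second bound gives $x:=\sqrt{\beta_iV}\ge(1-\eta)\sqrt{b_i}$. The first then gives
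$$\beta_ig_i^-(\xi)\ge x\big(x-\sqrt{2\bar vL}\big)\ge(1-\eta)(1-\eta-\sqrt2\,\eta)\,b_i\ge(1-4\eta)\,b_i .$$
Apply this to the witness for $\beta^{\rm lo}$. By (F2), the vector $(\beta^{\rm lo}/(1-4\eta))\wedge\mathbf 1$ is sufficient for the goals $g^-$. Hence it is at least $\beta^{\rm up}$. ∎
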